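\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cover}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{informal}{Theorem}

\title{Sample Complexity of Strict Peer Prediction:\\ $2n+1$ Reports and Two Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A peer prediction mechanism is \emph{strict} if every lie lowers an agent's expected payment whenever different signals induce different beliefs. With $n\ge3$ signals and an unknown distribution, no mutual information estimated from a fixed number of samples is strict \citep{K26}. We show that this obstruction disappears when the samples come from different agents who share a signal distribution, and we find the exact sample complexity.

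For an arbitrary $n\times m$ joint distribution, $2n+1$ samples are necessary and sufficient for truth-telling to be a strict Bayes--Nash equilibrium. With $2n$ samples, every truthful mechanism leaves the agent indifferent among her reports at every distribution of rank below $n$. With fewer, it does so at every distribution. For any number of samples, all incentives must come from the event that every signal is reported at least twice. For equally likely signals this gives a sharp threshold of $n\log n+n\log\log n$ samples for incentives of non-vanishing size.

In the classical model of conditionally i.i.d.\ signals, two tasks suffice for any $n$. Each task goes to $n+1$ agents, each agent reports one signal, and the designer knows nothing about the prior. No mechanism can use only one task, or fewer than $2n+1$ reports in total.
\end{abstract}

\section{Introduction}

\emph{Peer prediction} \citep{MRZ05} pays for unverifiable reports by comparing them with the reports of other agents. Ideally, a mechanism would ask only for signals, need no knowledge of their distribution, use a number of reports fixed in advance, and make every lie costly. To our knowledge, no mechanism with all four properties was known for three or more signals.

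The most developed approach is the \emph{mutual information} framework of \citet{KS19}. A row agent with $n$ signals and a column agent with $m$ signals answer the same $k$ tasks. They are paid an unbiased estimate of a quantity that garbling cannot increase. The Determinant Mutual Information (DMI) of \citet{K24} needs only $2n$ samples when $n=m$, but its value is zero at every singular joint distribution.

\citet{ABCHVW26} began the systematic study of sample complexity in this framework. They proved that DMI is the unique mutual information for binary signals and four or five samples. To obtain strict incentives on larger alphabets, they turned to estimators that draw a random and unbounded number of samples. \citet{K26} showed that some such change is forced: every mutual information with a fixed-sample estimator vanishes at all distributions of rank below $n$. If $n>m$, it vanishes identically.

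These results concern one agent who supplies the row report on every task. In reviewing, polling and data labeling, different tasks are often answered by different members of one population. We ask three questions about that setting.
\begin{enumerate}
\item Can a fixed number of samples give strict incentives at every information structure?
\item Exactly how many samples are needed, and how many before the incentives have a useful size?
\item How few distinct tasks can a mechanism use?
\end{enumerate}

\subsection{Results}

Our guarantee is that truth-telling is a strict Bayes--Nash equilibrium. It is not a dominant strategy: if all other row agents permute their labels, an agent will want to do the same. In exchange, each agent makes only one report, so we need no assumption that she follows a consistent strategy across tasks.

\subsubsection{Arbitrary Joint Distributions}

Section~\ref{sec:pairs} keeps the sampling model of \citet{ABCHVW26}, but gives each task its own row agent and column agent. Call a distribution \emph{stochastically relevant} if the $n$ row signals all occur and induce distinct posteriors. No mechanism is strict at any other distribution.

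\begin{informal}[Informal version of Theorem~\ref{thm:exact}]
For $n\ge3$, a payment rule that is strict at every stochastically relevant $n\times m$ distribution exists if and only if $k\ge 2n+1$.
\end{informal}

Thus one sample beyond the $2n$ used by DMI removes every restriction on rank and on alphabet sizes. The rule is simple. If every signal was reported by at least two \emph{other} row agents, choose two who gave the agent's answer, and treat their column reports as her forecast of her own column report. Otherwise pay nothing.

Waiting for every signal to appear twice may look wasteful, but it cannot be avoided.

\begin{informal}[Informal version of Theorem~\ref{thm:coverage}]
Under any truthful rule, with any number of samples, outcomes in which some signal appears fewer than twice contribute nothing to the expected cost of a lie.
\end{informal}

So the size of the incentives is governed by a coupon collector's problem, which gives the sharp threshold in Corollary~\ref{cor:threshold}.

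\subsubsection{Two Tasks}

Section~\ref{sec:two} considers the classical model, in which the signals on a task are i.i.d.\ given its hidden state. Here the designer knows something about which an agent's signal is informative, namely which task she was given. Using this in place of the column report removes the need for many tasks.

\begin{informal}[Informal version of Theorems~\ref{thm:two} and~\ref{thm:twolower}]
For $n\ge3$, two tasks and $2n+1$ agents, each reporting one signal, suffice for strict truthfulness at every prior whose states have full support and whose signals are distinguishable. Neither number can be lowered, whatever the other is.
\end{informal}

With $n+1$ agents on each task, the assignment can be fixed and public. Proposition~\ref{prop:welfare} also shows that, with random assignment and enough agents, truth-telling earns nearly as much as any strategy profile.

\subsection{Related Work}

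\paragraph{Mutual informations.}
The closest work is that of \citet{ABCHVW26} and \citet{K26}. Our rule estimates the quadratic score from matching reports, as do the collision estimators of the former paper. Our lower bounds examine a signal of vanishing probability, as does the zero-row argument of the latter. We cannot assume the data processing inequality, and have only the inequalities for a single lie. Kong's bound of $2n$ samples follows from ours (Observation~\ref{obs:mi}).

\paragraph{One task per agent.}
A single task cannot support a prior-free mechanism that asks only for signals \citep{JF11,RF13}, so \citet{P04} also asks for predictions. Several mechanisms use multiple tasks instead. Some need binary signals or a special pattern of correlation \citep{DG13,WP13,SAFP16,RFJ16}. Others, such as those of \citet{RF15} and \citet{KSMPR23}, allow general priors but are truthful only in a limit, or once the system is large in terms of the unknown prior. The size of our mechanism depends only on $n$.

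\paragraph{Matching and coverage.}
The idea of matching an agent with others who gave her answer, and doing so only when the others have used every answer, is due to \citet{CPRT19}. Their \emph{choice-matching} mechanism needs an auxiliary report such as a forecast. Ours needs none, and we show that a coverage condition is necessary. Comparisons between an agent's own task and another task appear in \citet{DG13}, in the bets of \citet{BX21}, and in the waiting-time estimators of \citet{R26}.

\paragraph{Joint-task strategies.}
\citet{ZS23} study agents who choose all their reports jointly, and \citet{F26} shows that truth-telling remains an equilibrium of DMI for such agents. Corollary~\ref{cor:four} gives a strict equilibrium with no rank condition.

\section{Model and Preliminaries}\label{sec:model}

The primitives for Section~\ref{sec:pairs} are as follows.
\begin{itemize}
\item There are $k$ tasks. Task $t$ produces a pair $X_t=(I_t,J_t)\in[n]\times[m]$, where $n,m\ge2$. The pairs are i.i.d.\ from an unknown distribution $F$.
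\item Each task has its own row agent, who sees $I_t$, and its own column agent, who sees $J_t$. Each makes one report from her signal alphabet and maximizes her expected payment.
\item A \emph{payment rule} for the row agent of task $1$ is a function $g:([n]\times[m])^k\to\R$ of the reports. A randomized rule is identified with its mean.
\end{itemize}
The other row agents are treated symmetrically, and column agents are handled by transposing $F$.

Write $f_i\in\R^m$ for row $i$ of $F$ and $r_i$ for its sum. When $r_i>0$, write $p_i=f_i/r_i$ for the posterior. We call $F$ \emph{stochastically relevant} if every $r_i$ is positive and $p_1,\dots,p_n$ are distinct.

\subsection{Payment Rules \& Regret}

Let $g_j=g((j,J_1),X_2,\dots,X_k)$ be the payment for reporting $j$ when everyone else is truthful.

\begin{definition}[Regret]
The \emph{regret} for reporting $j$ on signal $i$ is
\[
R_{ij}(F)=\E\big[\ind{I_1=i}\,(g_i-g_j)\big].
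\]
A rule is \emph{truthful} if $R_{ij}(F)\ge0$ for all $i,j$ and all $F$. It is \emph{strict at $F$} if $R_{ij}(F)>0$ for all $i\ne j$. It is \emph{blind at $F$} if $R_{ij}(F)=0$ for all $i,j$.
\end{definition}

The expected loss from any strategy is a non-negative combination of regrets. Conditional on signal $i$, the lie $j$ costs $R_{ij}/r_i$.

If $p_i=p_j$, then $R_{ij}/r_i=-R_{ji}/r_j$. So no rule is strict at a distribution that is not stochastically relevant. Regrets are continuous in $F$, and stochastically relevant distributions are dense. Hence a rule that is strict at all of them is truthful.

\subsection{Relation to Mutual Informations}

A \emph{row mutual information} is a function $G$ of $F$ that is zero on independent distributions and does not increase when the row signal is garbled. Any unbiased estimator of $G$ can be made invariant to the order of the samples by averaging over orders.

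\begin{observation}\label{obs:mi}
An order-invariant $k$-sample unbiased estimator of a row mutual information $G$ is a truthful payment rule. If it is blind at every $F$, then $G\equiv0$.
\end{observation}

\begin{proof}
Let $F_s$ be obtained by moving a fraction $s$ of row $i$ into row $j$. Differentiating one sample at a time gives $\frac{d}{ds}G(F_s)|_{s=0}=-kR_{ij}(F)$, so $R_{ij}(F)\ge0$. If all regrets vanish everywhere, then $G$ is constant along every such path. Merging all rows into one then shows $G(F)=0$.
\end{proof}

Lower bounds for truthful rules therefore apply to mutual informations as well.

\section{Fixed-Sample Rules for Arbitrary Joint Distributions}\label{sec:pairs}

Section~\ref{sec:rule} gives our rule and computes its regrets. Section~\ref{sec:poly} constrains the form of every truthful rule, and Section~\ref{sec:complexity} deduces the sample complexity. The one omitted proof is in Appendix~\ref{app:pairs}.

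Two events appear throughout:
\begin{align*}
\cover&=\{\text{every signal in $[n]$ occurs at least twice among } I_2,\dots,I_k\},\\
\cover^+&=\{\text{every signal in $[n]$ occurs at least twice among } I_1,\dots,I_k\}.
\end{align*}
The first requires $k\ge2n+1$ and the second requires $k\ge2n$.

\subsection{The Covered Collision Rule}\label{sec:rule}

\begin{definition}[Covered collision rule]\label{def:rule}
The row agent of task $1$ is paid as follows.
\begin{enumerate}
\item If some signal was reported by fewer than two of the other row agents, pay $0$.
\item Otherwise, choose uniformly at random two distinct tasks $a,b\ne1$ whose row report equals hers.
\item Using the column reports, pay $\ind{J_1=J_a}+\ind{J_1=J_b}-\ind{J_a=J_b}$.
\end{enumerate}
\end{definition}

Payments lie in $\{-1,0,1\}$. The test in step 1 does not involve the agent's own report, so it scales the value of all her reports by the same factor.

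\begin{theorem}[Regret of the covered collision rule]\label{thm:rule}
If every $r_l$ is positive, then
\[
R_{ij}(F)=r_i\,\Pr(\cover)\,\|p_i-p_j\|_2^2 .
\]
Otherwise all regrets are zero. The rule is thus truthful, and for $k\ge2n+1$ it is strict at every stochastically relevant $F$.
\end{theorem}

\begin{proof}
If some $r_l=0$, then $\cover$ has probability zero and nothing is paid. Otherwise, condition on $I_1=i$ and on values of $I_2,\dots,I_k$ for which $\cover$ holds. Suppose the agent reports $j$, and condition also on $a$ and $b$. Then $J_1,J_a,J_b$ are independent with laws $p_i,p_j,p_j$. Her expected payment is
\[
2\ip{p_i}{p_j}-\|p_j\|_2^2=\|p_i\|_2^2-\|p_i-p_j\|_2^2 .
\]
The event $\cover$ is independent of $I_1$, which gives the formula. Finally, $\Pr(\cover)>0$ when $k-1\ge2n$.
\end{proof}

The rule remains truthful if the column agents all use some other strategy, since that only changes $F$. It also rewards effort. An agent who reports without looking at her signal loses at least $\Pr(\cover)\sum_ir_i\|p_i-p\|_2^2$, where $p$ is the column marginal. This sum is the quadratic score-based mutual information of \citet{ABCHVW26}.

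\begin{example}
\citet{K26} gives the distribution
\[
F=\frac1{18}\begin{pmatrix}3&1&2\\1&3&2\\2&2&2\end{pmatrix},
\]
which has rank $2$. Every fixed-sample mutual information is zero here. With $k=7$ we have $\Pr(\cover)=10/81$ and $\|p_i-p_j\|_2^2\ge1/18$ for $i\neq j$, so every lie costs at least $5/729$.
\end{example}

A large crowd is not required. One additional agent of each kind is enough.

\begin{corollary}[Four agents]\label{cor:four}
Let two pairs of agents answer disjoint blocks of at least $2\max(n,m)$ tasks each. Pay for each report by the covered collision rule or its transpose, with the other pair's block serving as tasks $2,\dots,k$. Suppose $F$ and $F^{\mathsf T}$ are stochastically relevant. Then truth-telling is each agent's unique best response to truth-telling, even among strategies that choose all her reports jointly from all her signals.
\end{corollary}

\begin{proof}
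Her payment is a sum of terms, each involving only one of her reports. Each term is independent of her signals on the other tasks. Apply Theorem~\ref{thm:rule} to each term.
\end{proof}

\subsection{Polynomial Structure of Truthful Rules}\label{sec:poly}

Both of our lower bounds rest on one lemma. In its applications, $x_i$ is the unnormalized belief of an agent with signal $i$, and $v_j(x)$ is the payment for report $j$, viewed as a linear function of her belief.

Let $V$ be a real vector space of finite dimension $d\ge1$, and let $K\subseteq V$ be a non-empty open convex cone. Let $\A$ be either
\[
V^n\qquad\text{or}\qquad\{x\in V^n:x_1+\dots+x_n=u\}\ \text{ for a fixed nonzero }u\in K.
\]
Put $\A_l=\{x\in\A:x_l=0\}$. A polynomial on $\A$ \emph{vanishes doubly} on $\A_l$ if it and all its first derivatives along $\A$ are zero there. When $\A=V^n$, this says that each of its monomials has degree at least two in $x_l$.

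\begin{lemma}[Double vanishing]\label{lem:double}
Let $v_1,\dots,v_n:\A\to V^*$ be polynomial maps such that
\[
R_{ij}(x):=\ip{v_i(x)-v_j(x)}{x_i}\ge0\qquad\text{for all $i,j$ and all $x\in\A\cap K^n$.}
\]
Then for all $i,j,l$:
\begin{enumerate}
\item $R_{ij}$ vanishes doubly on $\A_l$;
\item if $d<n$, then $v_i-v_j$ vanishes doubly on $\A_l$.
\end{enumerate}
\end{lemma}

The idea is that a very rare signal $l$ may carry any belief while barely affecting the payment rule. That belief may equal the belief of another signal $j$, so the rule must be nearly indifferent between reports $l$ and $j$. As this holds for every $j$, it must be nearly indifferent among all reports.

\begin{theorem}[Coverage is necessary]\label{thm:coverage}
For every truthful rule, every $F$ and all $i,j$,
\[
R_{ij}(F)=\E\big[\ind{I_1=i}\,\ind{\cover^+}\,(g_i-g_j)\big].
\]
If $F$ has rank less than $n$, the same identity holds with $\cover$ in place of $\cover^+$. In particular, if payments lie in an interval of length $B$, then $R_{ij}(F)\le B\,\Pr(I_1=i,\ \cover^+)$ for all $F$, and $R_{ij}(F)\le B\,r_i\Pr(\cover)$ when $\operatorname{rank}F<n$.
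\end{theorem}

\begin{proof}
For any real $n\times m$ matrix $x$ with rows $x_1,\dots,x_n$, define $v_j(x)\in\R^m$ by
\begin{equation}\label{eq:v}
v_j(x)_z=\sum_{(i_2,j_2),\dots,(i_k,j_k)}g\big((j,z),(i_2,j_2),\dots,(i_k,j_k)\big)\prod_{t=2}^kx_{i_t,j_t}.
\end{equation}
Then $R_{ij}(F)=\ip{v_i(F)-v_j(F)}{f_i}$. The right side is a homogeneous polynomial, so truthfulness makes it non-negative on all non-negative matrices.

Apply part 1 of Lemma~\ref{lem:double} with $V=\R^m$, $K$ the open positive orthant and $\A=V^n$. Every monomial of $R_{ij}$ then has degree at least two in every row. Group the outcomes in the definition of $R_{ij}$ by the vector $\kappa$ that counts each signal among $I_1,\dots,I_k$. The group $\kappa$ is exactly the part of $R_{ij}$ having degree $\kappa_l$ in row $l$ for every $l$. So each group with some $\kappa_l\le1$ sums to zero. This is the first identity.

Now fix $F$ of rank less than $n$, and let $V$ be its row space. Let $K$ be the set of vectors in $V$ that are positive on the support of the column marginal. It contains that marginal and is open in $V$. Its members are non-negative, since all of $V$ vanishes off that support. Restrict \eqref{eq:v} to $\A=V^n$, and regard $v_j(x)$ as a functional on $V$.

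By part 2 of the lemma, every monomial of $v_i-v_j$ has degree at least two in every $x_l$. Group the terms of \eqref{eq:v} by the counts $\kappa$ of $i_2,\dots,i_k$. As before, each group of $v_i-v_j$ with some $\kappa_l\le1$ is the zero functional on $V$, at every point of $V^n$. Evaluating at $x=F$ and pairing with $f_i\in V$ gives the second identity.
\end{proof}

Compare Theorem~\ref{thm:rule}. For every $k$ and every $F$ of rank below $n$, the covered collision rule is within a factor $\|p_i-p_j\|_2^2/2$ of the largest regret that any truthful rule with the same range of payments can impose. This factor does not depend on $k$.

\subsection{Exact Sample Complexity}\label{sec:complexity}

\begin{theorem}[Sample complexity of strict truthfulness]\label{thm:exact}
Let $n,m\ge2$.
\begin{enumerate}
\item If $k<2n$, every truthful rule is blind at every $F$.
\item If $k=2n$, every truthful rule is blind at every $F$ of rank less than $n$, and some truthful rule is strict at every $F$ of rank $n$.
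\item If $k\ge2n+1$, some truthful rule is strict at every stochastically relevant $F$.
\end{enumerate}
The least $k$ that allows strictness at every stochastically relevant $F$ is therefore $2n+1$ for $n\ge3$, and $4$ for $n=2$.
\end{theorem}

\begin{proof}
The blindness claims follow from Theorem~\ref{thm:coverage}, because the relevant event is empty. Part 3 is Theorem~\ref{thm:rule}.

For the rule in part 2, we use the gradient of Kong's measure $\det(FF^{\mathsf T})$. Let $v_j(F)$ be row $j$ of $\operatorname{adj}(FF^{\mathsf T})F$. Its entries are homogeneous polynomials of degree $2n-1$, so they have the form \eqref{eq:v} for some $g$ with $k=2n$. Since $\ip{v_j(F)}{f_i}=\det(FF^{\mathsf T})\ind{i=j}$, every lie has regret $\det(FF^{\mathsf T})$. This is non-negative, and is positive when $F$ has rank $n$.

For $n\ge3$, take row $l$ proportional to $(l,\,n+1-l,\,0,\dots,0)$. This distribution is stochastically relevant and has rank $2<n$. For $n=2$, stochastic relevance is the same as having rank $2$.
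\end{proof}

At $k=2n+1$ the event $\cover^+$ is exponentially unlikely in $n$, so the incentives of every bounded truthful rule are small. They become substantial in a window of width $O(n)$.

\begin{corollary}[Threshold for non-vanishing incentives]\label{cor:threshold}
Fix $y\in\R$ and let $k=\lfloor n(\ln n+\ln\ln n+y)\rfloor$ with $n\to\infty$. Let $F$ have uniform row marginals. Under every truthful rule with payments in an interval of length $B$, a lie costs at most $B(e^{-e^{-y}}+o(1))$ conditional on the signal. Under the covered collision rule, reporting $j$ on signal $i$ costs $(e^{-e^{-y}}+o(1))\|p_i-p_j\|_2^2$.
\end{corollary}

\begin{proof}
Let $N$ be the number of uniform draws from $[n]$ needed to see every value twice. \citet{ER61} proved that $\Pr(N<n(\ln n+\ln\ln n+y))\to e^{-e^{-y}}$ for each $y$. We have $\Pr(\cover)=\Pr(N\le k-1)$, and by symmetry $\Pr(\cover^+\mid I_1=i)=\Pr(N\le k)$. Apply Theorems~\ref{thm:rule} and~\ref{thm:coverage}.
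\end{proof}

\section{Peer Prediction with Two Tasks}\label{sec:two}

We now turn to the model of conditionally i.i.d.\ signals used by \citet{P04} and \citet{KSMPR23}. Omitted proofs are in Appendix~\ref{app:two}.
\begin{itemize}
\item Each task $t$ has a hidden \emph{state} $\theta_t\in\Delta([n])$. States are i.i.d.\ from an unknown prior $\mu$.
\item There are $M$ agents. The mechanism assigns agent $a$ to a task $J_a$. The assignment may be random, with any joint law, and is independent of the states.
\item Agent $a$ sees only a signal $I_a\sim\theta_{J_a}$. Signals are independent given the states and the assignment.
\item Payments are bounded functions of the assignment and the $M$ reports.
\end{itemize}
Regret, truthfulness, strictness and blindness are defined as before, with $\mu$ in place of $F$. Hiding the assignment only helps the designer, so our lower bound also covers public assignments.

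The \emph{rank} of $\mu$ is the dimension of the linear span of its support. We call $\mu$ \emph{admissible} if states almost surely have full support and, for all $i\ne j$, the ratio $\theta(i)/\theta(j)$ is not almost surely constant. The second condition says that $i$ and $j$ induce different posteriors over the state.

Every prior is a weak limit of admissible ones: move the states slightly toward the uniform distribution and mix in a little of an admissible prior. Regrets are weakly continuous in $\mu$. So a mechanism that is strict at every admissible prior is truthful.

\subsection{Two Tasks Suffice}

We apply Definition~\ref{def:rule} with $k=M$, letting each agent's task $J_a$ play the role of the column report. With two tasks the rule is especially short. If the others have given every answer at least twice, choose two of them who gave the agent's answer. She is paid $-1$ if both were on the other task, and $+1$ otherwise.

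\begin{theorem}[Two tasks suffice]\label{thm:two}
Let $M\ge2n+1$, and suppose that either
\begin{enumerate}
\item each agent is assigned independently and uniformly to one of $\tau\ge2$ tasks, or
\item there are two tasks, and a uniformly random set of $N$ agents gets the first, where $2\le N\le M-2$.
\end{enumerate}
Then the covered collision rule has non-negative regrets conditional on every realization of the states, and it is strict at every admissible prior. If $M=2N$, any fixed public assignment of $N$ agents to each of two tasks gives the same regrets $R_{ij}(\mu)$ as case 2.
\end{theorem}

\begin{proof}
Fix $i\ne j$ and put $D=\theta_1(i)\theta_2(j)-\theta_1(j)\theta_2(i)$. If $\mu$ is admissible, then $D\ne0$ with positive probability.

In case 1, condition on the states. The pairs $(I_a,J_a)$ are then i.i.d.\ from $F_{l,t}=\theta_t(l)/\tau$, so Theorem~\ref{thm:rule} applies. The conditional regret is non-negative. It is positive if the states have full support and $D\ne0$.

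In case 2 the pairs are no longer independent. Condition on states with full support. Consider an auxiliary design that sends each agent independently to task $1$ with probability $\alpha\in(0,1)$ and to task $2$ with probability $\beta=1-\alpha$. In that design,
\[
r_l=\alpha\theta_1(l)+\beta\theta_2(l),\qquad \|p_i-p_j\|_2^2=\frac{2\alpha^2\beta^2D^2}{r_i^2r_j^2}.
\]
Let $R^{(N)}$ be the conditional regret when a uniformly random set of $N$ agents gets task $1$. Computing the auxiliary regret once by conditioning on $N$ and once by Theorem~\ref{thm:rule} gives
\begin{equation}\label{eq:coeff}
\sum_{N=0}^M\binom MN\alpha^N\beta^{M-N}R^{(N)}
=2\alpha^2\beta^2D^2\sum_{\kappa}\binom{M-1}{\kappa_1,\dots,\kappa_n}\frac{\prod_lr_l^{\kappa_l}}{r_i\,r_j^2}.
\end{equation}
Here $\kappa$ ranges over the vectors with sum $M-1$ and all entries at least $2$. There is such a vector because $M-1\ge2n$.

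Each fraction in \eqref{eq:coeff} is a product of $M-4$ linear forms in $(\alpha,\beta)$ with positive coefficients. Both sides are therefore homogeneous polynomials of degree $M$. They agree on a segment of the line $\alpha+\beta=1$, so their coefficients agree. For $2\le N\le M-2$, this shows that $R^{(N)}$ is $D^2$ times a positive number. Non-negativity extends to all states by continuity.

Finally, the rule treats the other agents symmetrically and is unchanged when the two tasks are swapped. The states are exchangeable. So all balanced assignments give the same regrets.
\end{proof}

Because the regrets are non-negative state by state, the mechanisms with hidden assignments need neither a common prior nor similar tasks. They are truthful under any beliefs about the states, provided an agent's signal is her only information about her assignment.

\subsection{Fewer Tasks or Reports Do Not Suffice}

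\begin{theorem}[Lower bound for all assignments]\label{thm:twolower}
Consider any truthful mechanism in this model.
\begin{enumerate}
\item If it uses a single task, it is blind at every prior.
\item If $M\le2n$, it is blind at every prior of rank less than $n$, whatever the number of tasks and the law of the assignment.
\end{enumerate}
Hence, for $n\ge3$, strictness at every admissible prior requires two tasks and $2n+1$ reports.
\end{theorem}

Part 1 is a form of a known impossibility \citep{JF11,RF13}. Part 2 does not follow from Theorem~\ref{thm:coverage}, because the designer now controls the assignment and needs truthfulness for fewer distributions. It uses the second form of $\A$ in Lemma~\ref{lem:double}.

The bound also holds when an agent answers several tasks and a lie on any one of them must be costly. Simply count each answer as a separate agent.

\subsection{Other Equilibria}

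Like other mechanisms that ask only for signals, ours has uninformative equilibria. A shift in payments makes them unattractive. Use two tasks with independent fair coin flips, and let $Z_a\in\{-1,1\}$ encode the task of agent $a$. When her coverage test passes and she is matched with $b$ and $c$, pay
\[
Z_aZ_b+Z_aZ_c-Z_bZ_c ,
\]
and otherwise pay $0$. This is twice the covered collision payment minus the indicator that the test passes, so Theorem~\ref{thm:two} still applies. Define the Le Cam divergence of the two states by
\[
L=\sum_l\frac{(\theta_1(l)-\theta_2(l))^2}{2(\theta_1(l)+\theta_2(l))},
\]
where terms with zero denominator are omitted.

\begin{proposition}[Truth-telling is nearly the best-paid profile]\label{prop:welfare}
Condition on the states, and let each agent's report be any randomized function of her own signal. The functions may differ across agents.
\begin{enumerate}
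\item The average expected payment is at most $L$.
\item If all reports are independent of the signals, every expected payment is $0$.
\item Truth-telling pays each agent $\Pr(\cover)L$. If $(\theta_1(l)+\theta_2(l))/2\ge\rho$ for all $l$, then $\Pr(\cover)\ge1-2ne^{-\rho\lfloor(M-1)/2\rfloor}$.
\end{enumerate}
\end{proposition}

As usual, this comparison excludes coordination on features of a task other than the signal \citep{GWL16}.

\section{Conclusions and Future Work}

When agents share a signal distribution, strict truthfulness needs neither a random number of samples nor an assumption on rank. For $n\ge3$ it needs exactly $2n+1$ samples. In the conditionally i.i.d.\ model it needs exactly $2n+1$ reports, and these can be spread over two tasks. In the model of Section~\ref{sec:pairs}, the incentives of every truthful rule are limited by the probability that each signal appears twice, and the covered collision rule is optimal in this respect.

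Two questions remain open. First, suppose each task may be shown to at most $N\le n$ agents. Theorem~\ref{thm:twolower} requires at least $(2n+1)/N$ tasks for $n\geq3$, and we do not know whether $O(n/N)$ suffice. Second, our agents must share a signal distribution. Kong's theorem rules out dropping this assumption altogether, but the limits for populations made up of a few unknown types are not understood.

\appendix

\section{Omitted Proof from Section~\ref{sec:pairs}}\label{app:pairs}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
We use the following fact, which holds because $K$ is open.
\begin{quote}
$(*)$ A linear functional that does not change sign on $K$, and is zero at some point of $K$, is identically zero.
\end{quote}

Fix $l$, and put $w_j=v_j-v_l$. Let $U$ be the set of $x\in\A_l$ with $x_h\in K$ for all $h\ne l$. It is open in $\A_l$. It is non-empty, since we may take $x_h=u/(n-1)$ for $h\neq l$, where $u$ is any point of $K$ if $\A=V^n$. So a polynomial that vanishes on $U$ vanishes on $\A_l$.

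For $y\in V$, let $\delta(y)\in V^n$ have $y$ in position $l$ and $-y/(n-1)$ in every other position. Every direction in $\A$ is the sum of some $\delta(y)$ and a direction in $\A_l$. For $x\in U$ and $y\in K$, the point $x^\varepsilon=x+\varepsilon\delta(y)$ lies in $\A\cap K^n$ for all small $\varepsilon>0$.

\paragraph{Order zero.}
Let $j\ne l$. Since $R_{lj}(x^\varepsilon)=-\varepsilon\ip{w_j(x^\varepsilon)}{y}\ge0$, letting $\varepsilon\to0$ gives $\ip{w_j(x)}{y}\le0$ for all $y\in K$. Similarly, $R_{jl}(x^\varepsilon)\ge0$ gives $\ip{w_j(x)}{x_j}\ge0$. As $x_j\in K$, fact $(*)$ shows that $w_j(x)=0$.

Thus every $w_j$ vanishes on $\A_l$, and so does every $R_{ij}$. Their derivatives along $\A_l$ vanish too. It remains to treat the directions $\delta(y)$.

\paragraph{Order one.}
Fix $x\in U$ and define bilinear forms on $V$ by
\[
B_j(y,z)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\ip{w_j(x+\varepsilon\delta(y))}{z}.
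\]
Note that $B_l=0$. For every $j$ and every $i\ne l$,
\begin{align}
R_{lj}(x^\varepsilon)&=-\varepsilon^2B_j(y,y)+O(\varepsilon^3),\label{eq:exp1}\\
R_{ij}(x^\varepsilon)&=\varepsilon\big(B_i(y,x_i)-B_j(y,x_i)\big)+O(\varepsilon^2).\label{eq:exp2}
\end{align}
So for all $y\in K$,
\begin{equation}\label{eq:ineq}
B_j(y,y)\le0\qquad\text{and}\qquad B_j(y,x_i)\le B_i(y,x_i).
\end{equation}
We draw three conclusions, for $i,j\ne l$.
\begin{enumerate}
\item The second inequality, with $l$ in place of $j$, gives $B_i(\cdot,x_i)\ge0$ on $K$. The first gives $B_i(x_i,x_i)\le0$. By $(*)$, $B_i(\cdot,x_i)=0$.
\item The function $y\mapsto B_i(y,y)$ therefore attains its maximum over the open set $K$ at $x_i$. Its derivative there, $B_i(\cdot,x_i)+B_i(x_i,\cdot)$, is zero. Hence $B_i(x_i,\cdot)=0$.
\item By \eqref{eq:ineq} and step 1, $B_j(\cdot,x_i)\le0$ on $K$. By step 2 applied to $j$, this functional is zero at $x_j\in K$. By $(*)$, $B_j(\cdot,x_i)=0$.
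\end{enumerate}
Together with $B_l=0$, this gives
\begin{equation}\label{eq:kill}
B_j(y,x_i)=0\qquad\text{for all $y\in V$, all $j$ and all $i\ne l$.}
\end{equation}
By \eqref{eq:exp1}, \eqref{eq:exp2} and \eqref{eq:kill}, every regret has derivative zero at $x$ in every direction $\delta(y)$. This holds throughout $U$, and hence on $\A_l$, which proves part 1.

\paragraph{Low dimension.}
Suppose $d\le n-1$. At some point of $\A_l$ the vectors $x_i$, $i\ne l$, span $V$: take a basis of $V$ with sum $u$ and pad it with zeros. So one $d\times d$ minor of these vectors is a nonzero polynomial on $\A_l$, and they span $V$ on a dense subset of $U$. At such points \eqref{eq:kill} gives $B_j=0$. By continuity this holds throughout $U$. So every $w_j$ vanishes doubly on $\A_l$, and so does $v_i-v_j=w_i-w_j$. This proves part 2.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:two}}\label{app:two}

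When $x_1+\dots+x_n$ is fixed, only $n-1$ of the vectors are free, and counting degrees in each of them gives only $2n-2$. The next lemma recovers the remaining two.

\begin{lemma}[Degree bound]\label{lem:degree}
Let $\A=\{x\in V^n:x_1+\dots+x_n=u\}$, where $u\ne0$ and $\dim V<n$. A nonzero polynomial $f$ on $\A$ that vanishes doubly on every $\A_l$ has degree at least $2n$.
\end{lemma}

\begin{proof}
Use $x_1,\dots,x_{n-1}$ as coordinates on $\A$. Each monomial of $f$ has degree at least two in each of them.

Choose a point $x^0$ at which these $n-1$ vectors span $V$ and sum to $u$. The map $t\mapsto\sum_{l<n}t_lx^0_l$ is onto $V$. So for every $x$ close enough to $x^0$, the equation $\sum_{l<n}t_lx_l=u$ has a solution $t^*$ close to $(1,\dots,1)$, and in particular with no zero coordinate. Choose such an $x$ with $f(x)\ne0$. Then
\[
\varphi(t):=f(t_1x_1,\dots,t_{n-1}x_{n-1})=(t_1\cdots t_{n-1})^2\,\psi(t)
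\]
for a polynomial $\psi$ with $\psi(1,\dots,1)\ne0$.

The value $t^*$ corresponds to a point of $\A_n$, so $\varphi$ and its gradient vanish at $t^*$. The prefactor is nonzero there, so $\psi$ and its gradient also vanish at $t^*$. Hence $\deg\psi\ge2$, and $\deg f\ge\deg\varphi\ge2(n-1)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twolower}]
Consider agent $1$. Given the assignment and the states, each vector of the other agents' signals has a probability that is a product of $M-1$ entries of the states. Her expected payment for report $j$ is thus a polynomial of total degree at most $M-1$ in the states.

The states are i.i.d., so for each assignment we may rename the tasks so that hers is task $1$ and all tasks used lie in $[M]$. Averaging over assignments gives polynomials $s_1,\dots,s_n$, of total degree at most $M-1$ and independent of $\mu$, with
\begin{equation}\label{eq:s}
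R_{ij}(\mu)=\E\big[\theta_1(i)\,(s_i-s_j)(\theta_1,\dots,\theta_M)\big].
\end{equation}

\paragraph{Part 1.}
With one task, $s_j$ depends only on $\theta_1$. Let $\mu$ be a point mass at a state $\theta$ of full support. Then $R_{ij}\ge0$ and $R_{ji}\ge0$ give $s_i(\theta)=s_j(\theta)$. By continuity $s_i=s_j$ on the whole simplex, so all regrets vanish.

\paragraph{Part 2.}
Fix $\mu$ of rank $d<n$. Let $V\subseteq L^\infty(\mu)$ be the span of the coordinate functions $\pi_l:\theta\mapsto\theta(l)$. It has dimension $d$ and contains the constant function $u=1$. Let $K$ be the set of $y\in V$ with positive essential infimum, and let $\A=\{x\in V^n:\sum_lx_l=1\}$. Write $x(\theta)=(x_1(\theta),\dots,x_n(\theta))$, and define $v_j:\A\to V^*$ by
\[
\ip{v_j(x)}{y}=\E\big[y(\theta_1)\,s_j\big(x(\theta_1),\dots,x(\theta_M)\big)\big],
\]
where the $\theta_t$ are i.i.d.\ from $\mu$. This is a polynomial in $x$ of degree at most $M-1$.

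If $x\in\A\cap K^n$, then $x(\theta)$ is almost surely a probability vector. Its law $\mu_x$ is another prior, and \eqref{eq:s} gives
\[
\ip{v_i(x)-v_j(x)}{x_i}=R_{ij}(\mu_x)\ge0 .
\]
By part 2 of Lemma~\ref{lem:double}, for each $y\in V$ the polynomial $\ip{v_i-v_j}{y}$ vanishes doubly on every $\A_l$. Its degree is at most $M-1<2n$, so it is zero on $\A$ by Lemma~\ref{lem:degree}. Taking $x=(\pi_1,\dots,\pi_n)$ and $y=\pi_i$ gives $R_{ij}(\mu)=0$.

For the final claim, put equal weight on the uniform state and on the state proportional to $(1,2,\dots,n)$. This prior is admissible and has rank $2<n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:welfare}]
Everything below is conditional on the states. Direct calculation gives $L=\E\big[\E[Z_a\mid I_a]^2\big]$.

Let $z_a$ be the conditional mean of $Z_a$ given the report of agent $a$. Her report is a garbling of $I_a$, so Jensen's inequality gives $\E[z_a^2]\le L$. Given all the reports, the $Z_a$ are independent with means $z_a$. An agent $a$ matched with $b$ and $c$ thus expects $z_az_b+z_az_c-z_bz_c$. If reports are independent of signals, every $z_a$ is zero, which proves part 2.

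For part 1, condition on the reports and group the agents by report. If some signal is reported fewer than twice, nobody is paid. Otherwise the members of groups of size two are not paid, and the members of larger groups all pass the test.

Consider a group $S$ of size at least three. Its total expected payment is $|S|$ times the average of $z_az_b+z_az_c-z_bz_c$ over ordered triples of distinct members. This equals $|S|$ times the average of $z_az_b$ over pairs of distinct members. Since $z_az_b\le(z_a^2+z_b^2)/2$, the total is at most $\sum_{a\in S}z_a^2$. Summing over groups and taking expectations bounds the total payment by $ML$.

For part 3, truthful agents with the same report have the same $z_a$. An agent who passes the test therefore expects $z_a^2$. The test is independent of her signal, so she earns $\Pr(\cover)L$. To bound $\Pr(\cover)$, choose two disjoint sets of $\lfloor(M-1)/2\rfloor$ other agents. The test passes if every signal occurs in both sets, and a union bound completes the proof.
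\end{proof}

\end{document}
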